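# A short proof of weak convergence for minimum distance estimators of the Pickands dependence function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bücher, Dette and Volgushev [*Ann. Statist.* **39** (2011) 1963–2006] estimated the Pickands dependence function by weighted integrals of the logarithm of a truncated empirical copula and proved a functional central limit theorem for these estimators. We derive their theorem from one elementary inequality, which linearizes the logarithm on the whole domain of integration. The proof takes a few lines, and its only nontrivial input is the ordinary weak convergence of the empirical copula process, from which the original proof also starts. Two of the original hypotheses become unnecessary: the upper bound on the truncation exponent and the local boundedness of the weight. As by-products, we obtain the limit laws of the associated test statistic and treat a borderline weight function without second derivatives.

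## 1. Introduction

The dependence between two random variables with continuous distribution functions $F$ and $G$ is described by their copula $C$, for which the joint distribution function equals $C(F(x),G(y))$ [Sklar (1959)]. The copulas which occur as limits for componentwise maxima are called extreme-value copulas. They are those of the form

$$C(y^{1-t},y^t)=y^{A(t)},\qquad y,t\in[0,1],\tag{1.1}$$

where the Pickands dependence function $A$ is convex and satisfies $t\vee(1-t)\le A(t)\le 1$.

Nonparametric estimation of $A$ goes back to Pickands (1981) and Capéraà, Fougères and Genest (1997), and rank-based versions of their estimators were analyzed by Genest and Segers (2009). Bücher, Dette and Volgushev (2011), henceforth BDV, proposed to fit the logarithm of (1.1) to the logarithm of the empirical copula by weighted least squares, after truncating the empirical copula from below at $n^{-\gamma}$. Their main result (Theorem 3.1, with Theorem 3.2 as its consequence) is the weak convergence of the resulting process.

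The obstacle is the singularity of the logarithm at the origin. BDV cut the integral at $1/i$, apply the functional delta method on $[1/i,1]$, and remove the cut by an approximation theorem for nonmeasurable maps. The integral over $(0,1/i)$ is divided according to whether $C$ exceeds $n^{-\alpha}$, and the two parts require different estimates for ratios of the true and the empirical copula. A suitable $\alpha$ exists only if $\gamma<\lambda/2$, where $\lambda$ is an integrability exponent of the weight.

The theorem was extended to higher dimensions by Berghaus, Bücher and Dette (2013) and to block maxima of time series by Bücher and Segers (2014), whose statement retains the restriction $\gamma<\lambda/2$. Berghaus, Bücher and Volgushev (2017) and Berghaus and Segers (2018) gave short derivations for related estimators from weak convergence in weighted metrics. Those weighted limit theorems have substantial proofs and assume bounds on the second derivatives of $C$, so they do not yield the theorem of BDV under its first-order hypothesis.

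The purpose of this paper is to show that no decomposition of the integral is needed. For $x\ge n^{-\gamma}$ and $1\le p\le2$, we have

$$|\log x-(x-1)|\le(1+\gamma\log n)\,|x-1|^p .$$

We take for $x$ the ratio of the truncated empirical copula to $C$. Any exponent $p>1$ gains a power of $n$, which absorbs the factor $\log n$, and for $p\le\lambda$ the right-hand side is integrable against the weight. The estimator is therefore a bounded linear image of the empirical copula process, up to a negligible error.

Inequalities of this kind are familiar from the comparison of the Kullback–Leibler divergence with other distances under a bounded likelihood ratio [see Birgé and Massart (1998) or Sason and Verdú (2016)]. BDV themselves bound the logarithm of the ratio by $\gamma\log n-\log y$ in the proof of their Theorem 4.2. We are not aware of an earlier use of the inequality above for the present problem.

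Section 2 contains the deterministic ingredients, Section 3 the results on estimation, and Section 4 those on testing. The limit theorems carry the same numbers as in BDV and are proved in the Appendix. The complete proof of the main theorem consists of Lemma 2.1 and the first proof in Appendix A.

## 2. Best approximation and a bound for the logarithm

For a function $g$ on $[0,1]^2$, we write
$$g[y,t]=g(y^{1-t},y^t),\qquad y\in(0,1),\ t\in[0,1].$$
We assume throughout that $C\ge\Pi$, where $\Pi(u,v)=uv$. This holds for every extreme-value copula and gives

$$y\le C[y,t]\le1.\tag{2.1}$$

Let $h:(0,1)\to[0,\infty)$ be measurable, put $h^*(y)=h(y)\log^2y$, and suppose that $B_h=\int_0^1h^*(y)\,dy$ is positive and finite. The distance

$$M_h(C,A)=\int_0^1\!\!\int_0^1\bigl(\log C[y,t]-A(t)\log y\bigr)^2h(y)\,dy\,dt$$

is minimized, by least squares for each fixed $t$, at

$$A^*(t)=B_h^{-1}\int_0^1\log C[y,t]\,\frac{h^*(y)}{\log y}\,dy.\tag{2.2}$$

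Under (1.1), we have $A^*=A$. The following lemma allows us to linearize (2.2) in $C$.

**Lemma 2.1.** *Let $L\ge1$, $x\ge e^{1-L}$ and $1\le p\le2$. Then*

$$|\log x-(x-1)|\le L\,|x-1|^p.\tag{2.3}$$

*Proof.* We first show that

$$|\log x|\le L\,|x-1|.\tag{2.4}$$

For $x\ge1$, this follows from $\log x\le x-1$. For $x<1$,
$$\log\frac1x=(1-x)\log\frac1x+x\log\frac1x\le(1-x)(L-1)+(1-x).$$
Since $\log x$ and $x-1$ have the same sign, (2.4) gives (2.3) for $p=1$. The case $p=2$ follows from
$$|x-1-\log x|=\Bigl|\int_1^x(s-1)\,\frac{ds}{s}\Bigr|\le|x-1|\,|\log x|\le L|x-1|^2 .$$
Finally, $|x-1|^p\ge|x-1|\wedge|x-1|^2$ for $1\le p\le 2$. ∎

## 3. The minimum distance estimators

### 3.1. The empirical copula

Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent and identically distributed, with continuous margins $F,G$ and copula $C$. Denote the ranks of $X_i$ and $Y_i$ by $R_{i1}$ and $R_{i2}$. For a constant $\gamma>1/2$, define

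$$\hat C_n(u,v)=\frac1n\sum_{i=1}^nI\{R_{i1}\le(n+1)u,\ R_{i2}\le(n+1)v\},\qquad \tilde C_n=\hat C_n\vee n^{-\gamma}.$$

All statistics below are functions of the ranks, so they take finitely many values and are measurable. The symbol $\rightsquigarrow$ denotes weak convergence as in van der Vaart and Wellner (1996). As in BDV, the smoothness assumption is that, for $j=1,2$,

$$\partial_jC\text{ exists and is continuous on }\{(u_1,u_2)\in[0,1]^2:0<u_j<1\}.\tag{3.1}$$

Let $\mathbb B_C$ be the centered Gaussian field with continuous paths and covariance $C(\mathbf u\wedge\mathbf v)-C(\mathbf u)C(\mathbf v)$, and put
$$\mathbb G_C(u,v)=\mathbb B_C(u,v)-\partial_1C(u,v)\,\mathbb B_C(u,1)-\partial_2C(u,v)\,\mathbb B_C(1,v).$$
The second term is read as zero if $u\in\{0,1\}$, and the third if $v\in\{0,1\}$.

Segers (2012, Proposition 3.1) proved that, under (3.1), $\mathbb G_C$ has continuous paths and $\sqrt n(C_n-C)\rightsquigarrow\mathbb G_C$ in $\ell^\infty[0,1]^2$. Here $C_n$ is defined like $\hat C_n$, with the thresholds $\lceil nu\rceil$ and $\lceil nv\rceil$. Since $\|\hat C_n-C_n\|_\infty\le2/n$ and $\|\tilde C_n-\hat C_n\|_\infty\le n^{-\gamma}$, it follows that

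$$\hat{\mathbb G}_n=\sqrt n(\hat C_n-C)\rightsquigarrow\mathbb G_C,\qquad\mathbb G_n=\sqrt n(\tilde C_n-C)\rightsquigarrow\mathbb G_C.\tag{3.2}$$

These statements concern the unweighted supremum norm and are also the starting point of BDV.

### 3.2. Weak convergence of the estimators

Substituting $\tilde C_n$ into (2.2) gives the estimator
$$\hat A_{n,h}(t)=B_h^{-1}\int_0^1\log\tilde C_n[y,t]\,\frac{h^*(y)}{\log y}\,dy.$$
More generally, for a weight $w:[0,1]^2\to\bar{\mathbb R}$ which is measurable in its first argument, let
$$\mathbb W_{n,w}(t)=\int_0^1\log\frac{\tilde C_n[y,t]}{C[y,t]}\,w(y,t)\,dy.$$

**Theorem 3.1.** *Let $C\ge\Pi$ satisfy (3.1). Suppose that $|w(y,t)|\le\bar w(y)$ for all $y,t$, where*
$$\int_0^1\bar w(y)\,y^{-\lambda}\,dy<\infty\quad\text{for some }\lambda>1.$$
*Then, for every $\gamma>1/2$,*
$$\sqrt n\,\mathbb W_{n,w}(t)\rightsquigarrow\mathbb W_{C,w}(t)=\int_0^1\frac{\mathbb G_C[y,t]}{C[y,t]}\,w(y,t)\,dy\qquad\text{in }\ell^\infty[0,1].$$

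The choice $w(y,t)=B_h^{-1}h^*(y)/\log y$ gives $\mathbb W_{n,w}=\hat A_{n,h}-A^*$, and hence the limit theorem for the estimators.

**Theorem 3.2.** *Let $C\ge\Pi$ satisfy (3.1), and suppose that $\int_0^1h^*(y)\,|\log y|^{-1}y^{-\lambda}\,dy<\infty$ for some $\lambda>1$. Then, for every $\gamma>1/2$,*
$$\sqrt n\,(\hat A_{n,h}-A^*)(t)\rightsquigarrow\mathbb A_{C,h}(t)=B_h^{-1}\int_0^1\frac{\mathbb G_C[y,t]}{C[y,t]}\,\frac{h^*(y)}{\log y}\,dy\qquad\text{in }\ell^\infty[0,1].$$

**Remark 3.3.** (a) BDV assume in addition that $\gamma<\lambda/2$ and that the weight is bounded on every interval $[\varepsilon,1]$. Their theorems are thus contained in those above.

(b) The proof uses nothing about the data beyond the weak convergence of $\mathbb G_n$, and nothing about the copula beyond (2.1). It applies unchanged in higher dimensions and under serial dependence, whenever the analogue of (3.2) holds.

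(c) If only $C\ge\Pi^\kappa$ for some $\kappa>1$, then $y$ is replaced by $y^\kappa$ in (2.1). The same proof, with $p=(\lambda/\kappa)\wedge2$, gives Theorem 3.1 for $\lambda>\kappa$.

### 3.3. Power weights

For the family $h_k^*(y)=-y^k\log y$, Theorem 3.2 applies to every $k>0$ and every $\gamma>1/2$. This includes the values $k=0.4$ and $\gamma=0.95$ used in the simulations of BDV, whereas their theorem requires $\gamma<0.7$ for this $k$.

The case $k=0$ lies outside Theorem 3.2. BDV treat it separately, for twice continuously differentiable $A$ and $\gamma<3/4$, by an almost sure representation of the empirical copula process. Lemma 2.1 and the bound in Appendix B make this representation unnecessary. Note that (3.1) holds whenever $A$ is continuously differentiable on $(0,1)$ [Segers (2012), Example 5.3].

**Theorem 3.4.** *Let $C$ be an extreme-value copula satisfying (3.1), with Pickands dependence function $A$. Then, for every $\gamma>1/2$,*
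$$\sqrt n\,(\hat A_{n,h_0}-A)(t)\rightsquigarrow-\int_0^1\frac{\mathbb G_C[y,t]}{C[y,t]}\,dy\qquad\text{in }\ell^\infty[0,1].$$

## 4. The test for extreme-value dependence

BDV reject the hypothesis (1.1) for large values of $M_h(\tilde C_n,\hat A_{n,h})$. The inequality which proves Theorem 3.1 also gives both limit laws of this statistic, again for every $\gamma>1/2$.

**Theorem 4.1.** *Let $C$ be an extreme-value copula satisfying (3.1), and suppose that $\int_0^1h(y)y^{-\lambda}\,dy<\infty$ for some $\lambda>2$. Then*
$$nM_h(\tilde C_n,\hat A_{n,h})\rightsquigarrow Z_0=\int_0^1\!\!\int_0^1\Bigl(\frac{\mathbb G_C[y,t]}{C[y,t]}\Bigr)^2h(y)\,dy\,dt-B_h\int_0^1\mathbb A_{C,h}^2(t)\,dt.$$

**Theorem 4.2.** *Let $C\ge\Pi$ satisfy (3.1), and suppose that $\int_0^1h(y)y^{-\lambda}\,dy<\infty$ for some $\lambda>1$. Put $w^*(y,t)=(\log C[y,t]-A^*(t)\log y)\,h(y)$. Then*
$$\sqrt n\,\bigl(M_h(\tilde C_n,\hat A_{n,h})-M_h(C,A^*)\bigr)\rightsquigarrow2\int_0^1\mathbb W_{C,w^*}(t)\,dt.$$

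## Appendix A: Proofs

Throughout, $x_n=x_n(y,t)=\tilde C_n[y,t]/C[y,t]$ and $L_n=1+\gamma\log n$. We denote by $\mathbb D$ the closed subspace of Borel functions in $\ell^\infty[0,1]^2$. It contains the paths of all processes in (3.2).

**Proof of Theorem 3.1.** By (2.1),
$$x_n\ge n^{-\gamma}=e^{1-L_n},\qquad|x_n-1|=\frac{|\mathbb G_n[y,t]|}{\sqrt n\,C[y,t]}\le\frac{\|\mathbb G_n\|_\infty}{\sqrt n\,y}.$$
Lemma 2.1 therefore gives, for all $y,t$ and $1\le p\le2$,

$$\Bigl|\sqrt n\log x_n-\frac{\mathbb G_n[y,t]}{C[y,t]}\Bigr|\le L_n\,n^{(1-p)/2}\,\|\mathbb G_n\|_\infty^p\,y^{-p}.\tag{A.1}$$

Take $p=\lambda\wedge2>1$, so that $K=\int_0^1\bar w(y)y^{-p}\,dy<\infty$. The linear map
$$T:\mathbb D\to\ell^\infty[0,1],\qquad(Tg)(t)=\int_0^1\frac{g[y,t]}{C[y,t]}\,w(y,t)\,dy,$$
has norm at most $K$ by (2.1). Hence $T\mathbb G_n\rightsquigarrow T\mathbb G_C=\mathbb W_{C,w}$, by (3.2) and the continuous mapping theorem. Integrating (A.1) against $\bar w$ yields
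$$\|\sqrt n\,\mathbb W_{n,w}-T\mathbb G_n\|_\infty\le K\,L_n\,n^{(1-p)/2}\,\|\mathbb G_n\|_\infty^p=o_P(1),$$
because $\|\mathbb G_n\|_\infty=O_P(1)$ and $p>1$. Slutsky's lemma completes the proof. ∎

**Proof of Theorem 3.4.** We have $\hat A_{n,h_0}(t)-A(t)=-\int_0^1\log x_n\,dy$. Since $y^{1-t}\wedge y^t\le y^{1/2}$, Lemma B.1 gives

$$|\hat{\mathbb G}_n[y,t]|\le K_n\,y^{1/8},\qquad K_n=O_P(1).\tag{A.2}$$

Put $\eta=\frac18\wedge(\gamma-\frac12)$. For $y\ge1/n$, we have $0\le\mathbb G_n-\hat{\mathbb G}_n\le n^{1/2-\gamma}\le y^\eta$, and so $|x_n-1|\le(K_n+1)n^{-1/2}y^{\eta-1}$. Lemma 2.1 with $p=1+\eta$ shows that, uniformly in $t$,
$$\sqrt n\int_{1/n}^1|\log x_n-(x_n-1)|\,dy\le L_nn^{-\eta/2}(K_n+1)^{1+\eta}\int_0^1y^{\eta^2-1}\,dy=o_P(1).$$
From $n^{-\gamma}\le x_n\le1/y$, (2.1) and (A.2), we also obtain, uniformly in $t$,
$$\sqrt n\int_0^{1/n}|\log x_n|\,dy=O\Bigl(\frac{\log n}{\sqrt n}\Bigr),\qquad\int_0^{1/n}\frac{|\hat{\mathbb G}_n[y,t]|}{C[y,t]}\,dy\le8K_nn^{-1/8},$$
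$$\int_{1/n}^1\frac{|\mathbb G_n-\hat{\mathbb G}_n|[y,t]}{C[y,t]}\,dy\le n^{1/2-\gamma}\log n .$$
Thus $\sqrt n(\hat A_{n,h_0}-A)=-S\hat{\mathbb G}_n+o_P(1)$ in $\ell^\infty[0,1]$, where $(Sg)(t)=\int_0^1g[y,t]/C[y,t]\,dy$.

It remains to show that $S\hat{\mathbb G}_n\rightsquigarrow S\mathbb G_C$. For $K>0$, define $S_K$ like $S$, with $g[y,t]$ replaced by the nearest point of $[-Ky^{1/8},Ky^{1/8}]$. Then
$$\|S_Kg-S_Kg'\|_\infty\le\int_0^1\bigl(\|g-g'\|_\infty\wedge2Ky^{1/8}\bigr)\frac{dy}y .$$
By dominated convergence, $S_K$ is continuous on $\mathbb D$, and so $S_K\hat{\mathbb G}_n\rightsquigarrow S_K\mathbb G_C$. Moreover, $S_K=S$ on the closed set
$$\mathcal F_K=\{g\in\mathbb D:|g[y,t]|\le Ky^{1/8}\text{ for all }y,t\}.$$
Given $\varepsilon>0$, (A.2) provides a $K$ with $P(\hat{\mathbb G}_n\in\mathcal F_K)\ge1-\varepsilon$ for all large $n$. The portmanteau theorem gives $P(\mathbb G_C\in\mathcal F_K)\ge1-\varepsilon$. As $\varepsilon$ is arbitrary, $S\mathbb G_C$ is almost surely well defined. For bounded continuous $\phi$, we conclude that
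$$\limsup_{n\to\infty}|E\phi(S\hat{\mathbb G}_n)-E\phi(S\mathbb G_C)|\le4\varepsilon\|\phi\|_\infty,$$
and we let $\varepsilon\downarrow0$. ∎

**Proof of Theorems 4.1 and 4.2.** Let $\mathcal H=L^2((0,1)^2,h(y)\,dy\,dt)$, with norm $\|\cdot\|$. Let $Q$ be the orthogonal projection onto the orthogonal complement of $\{a(t)\log y:a\in L^2(0,1)\}$. With $f=\log C[y,t]$ and $r_n=\log x_n$, the least squares formula (2.2) gives
$$M_h(C,A^*)=\|Qf\|^2,\qquad M_h(\tilde C_n,\hat A_{n,h})=\|Qf+Qr_n\|^2.$$

In Theorem 4.1, we have $Qf=0$. By (A.1) with $p=(\lambda/2)\wedge2>1$, the difference $\sqrt n\,r_n-(\mathbb G_n/C)[y,t]$ is $o_P(1)$ in $\mathcal H$. By (2.1), the linear map $g\mapsto(g/C)[y,t]$ is bounded from $\mathbb D$ to $\mathcal H$. Hence $n\|Qr_n\|^2\rightsquigarrow\|Q(\mathbb G_C/C)[y,t]\|^2$. The component removed by $Q$ is $\mathbb A_{C,h}(t)\log y$, so this limit equals $Z_0$.

In Theorem 4.2, we have $w^*=h\,Qf$, and the statistic equals
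$$2\sqrt n\int_0^1\mathbb W_{n,w^*}(t)\,dt+\sqrt n\,\|Qr_n\|^2.$$
Both $f/\log y$ and $A^*$ take values in $[0,1]$, so $|w^*(y,t)|\le h(y)|\log y|$. Theorem 3.1, with any exponent in $(1,\lambda)$, shows that the first term has the stated limit.

For the second term, let $p=\lambda\wedge2$. Then $r_n^2\le L_n^2|x_n-1|^p$. Indeed, this follows from (2.4) if $x_n\le2$, and from $\log^2x\le x-1$ for $x\ge1$ if $x_n>2$. Consequently,
$$\sqrt n\,\|Qr_n\|^2\le\sqrt n\,\|r_n\|^2\le L_n^2\,n^{(1-p)/2}\,\|\mathbb G_n\|_\infty^p\int_0^1h(y)y^{-p}\,dy=o_P(1).\qquad∎$$

## Appendix B: An auxiliary result

The following lemma is needed only for Theorem 3.4. Let $H_n$ be the empirical distribution function of the pairs $(U_i,V_i)=(F(X_i),G(Y_i))$. Genest and Segers (2009, Theorem G.1) showed that, for $0<\omega<1/2$, the process $\sqrt n(H_n-C)(u,v)/\{(u\wedge v)(1-u\wedge v)\}^\omega$, with $0/0=0$, converges weakly in $\ell^\infty[0,1]^2$ to a Gaussian process with continuous paths. In particular,
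$$D_n=\sup_{u,v\in(0,1]}\frac{\sqrt n\,|H_n-C|(u,v)}{(u\wedge v)^{1/4}}=O_P(1).$$

**Lemma B.1.** *If $C$ is an extreme-value copula, then almost surely*
$$|\hat{\mathbb G}_n(u,v)|\le3(1+D_n)^2\,(u\wedge v)^{1/4}\qquad\text{for all }u,v\in(0,1].$$

*Proof.* We first recall the well-known fact that $C(u,v)/v$ is nonincreasing in $v$. With $a=-\log u$ and $b=-\log v$, the function
$$b\mapsto-\log\{C(u,v)/v\}=(a+b)A\bigl(b/(a+b)\bigr)-b$$
is convex on $(0,\infty)$ and takes values in $[0,a]$. It is therefore nonincreasing, which proves the fact. Together with $C(u,\cdot)\le u$, this gives

$$|C(u,v')-C(u,v)|\le u\,|v'-v|/(v\vee v').\tag{B.1}$$

By symmetry, assume $u\le v$. If $u<n^{-2/3}$, then $|\hat C_n-C|(u,v)\le2u\le2n^{-1/2}u^{1/4}$, as required.

Now let $u\ge n^{-2/3}$. Put $k=\lfloor(n+1)u\rfloor\wedge n\ge1$, let $u'$ be the $k$th order statistic of the $U_i$, and define $v'$ analogously. Then $\hat C_n(u,v)=H_n(u',v')$. Since $H_n(u',1)=k/n$ and $|k/n-u|\le1/n$, we have
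$$|u'-u|\le n^{-1}+D_nn^{-1/2}(u')^{1/4}.$$
Because $n^{-1}\le u$ and $n^{-1/2}\le u^{3/4}$, the ratio $s=u'/u$ satisfies $s\le2+D_ns^{1/4}$. It follows that $s^{1/4}\le2+D_n$. With $N_n=(1+D_n)^2=1+D_n(2+D_n)$, we obtain
$$|u'-u|\le N_nn^{-1/2}u^{1/4},\qquad|H_n-C|(u',v')\le N_nn^{-1/2}u^{1/4},$$
and in the same way $|v'-v|\le N_nn^{-1/2}v^{1/4}$. The Lipschitz property of $C$ in its first argument and (B.1) now give
$$|\hat C_n-C|(u,v)\le|H_n-C|(u',v')+|u'-u|+\frac uv\,|v'-v|\le3N_nn^{-1/2}u^{1/4},$$
where we used $uv^{-3/4}\le u^{1/4}$. ∎
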